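\documentclass[10pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\del}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\SU}{\mathrm{SU}}

\begin{document}

\title[]{\bf Lefschetz maps, pluriclosed metrics and the Fr\"olicher spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\small \noindent {\sf Abstract}.- A pluriclosed metric on a compact complex manifold is shown to put no bound on the page at which the Fr\"olicher spectral sequence degenerates. Hence Popovici's degeneration conjecture remains false when the second page is replaced by any other. For every $r$ we construct a pluriclosed nilmanifold of complex dimension $5r-1$, and a simply connected pluriclosed manifold, with $d_r\neq0$. More generally, every zigzag occurs, up to translation, in the double complex of a simply connected pluriclosed manifold. The simply connected examples come from a procedure which makes a torus bundle over a projective manifold pluriclosed without losing any of its cohomology.}

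\medskip

{\small \noindent{\sf Keywords:} {\it Pluriclosed (SKT) metric, Fr\"olicher spectral sequence, Lefschetz map, torus bundle, nilmanifold.}}

\section{Introduction}

\noindent
Let $X$ be a compact complex manifold. A Hermitian metric on $X$ is \emph{pluriclosed}, or \emph{SKT}, if its fundamental form satisfies $\del\db\omega=0$, and we call $X$ pluriclosed if it has such a metric. The Fr\"olicher spectral sequence $(E_r(X),d_r)$ starts from the Dolbeault cohomology of $X$ and converges to its de Rham cohomology \cite{Fr}. It degenerates at $E_1$ on K\"ahler manifolds. It also does so on compact complex surfaces, which are all pluriclosed \cite{Ga}. For general manifolds there is no bound on the page of degeneration, by the examples of Bigalke and Rollenske \cite{BR}.

Popovici \cite{Po} proved degeneration at $E_2$ in the presence of a pluriclosed metric with small torsion, and conjectured that any pluriclosed metric is enough. Latorre, Ugarte and Villacampa \cite{LUV} disproved this conjecture: the complex structure on $\mathrm{SO}(9)$ for which Pittie \cite{Pi} had found $d_2\neq 0$ is pluriclosed. They also showed that balanced metrics put no bound at all on the page. For pluriclosed metrics the corresponding problem has, as far as we know, remained open:
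\begin{quote}
\emph{Is there an integer $r$ such that the Fr\"olicher spectral sequence of every compact pluriclosed manifold degenerates at $E_r$?}
\end{quote}
We know of no pluriclosed manifold in the literature with $d_r\neq0$ for some $r\geq3$. The first purpose of this paper is to answer the question in the negative, both for nilmanifolds and for simply connected manifolds. The second is to show that the pluriclosed condition does not exclude any of the shapes of indecomposable pieces of which a double complex can be made.

Part of our argument resembles the approach of Ugarte and Villacampa \cite{UV} to the coeffective and filtered cohomologies of a symplectic manifold (see also \cite{TTY}). They place these groups in long exact sequences whose remaining arrows are the Lefschetz maps $L^k$. The dimensions are then governed by the ranks of those maps. In particular, when the form is exact the sequences break up and the groups are as large as they can be. The Dolbeault cohomology of a torus bundle is computed by sequences of the same kind, with the curvature forms in place of the symplectic form. Over a K\"ahler base, such a bundle is pluriclosed when a sum of squares of curvature classes vanishes \cite{GGP}. This can be arranged by enlarging the bundle, but in general the new Lefschetz maps destroy cohomology. We enlarge it in such a way that all the new relations concern classes that are already exact.

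The contents of the sections are the following.

Section~\ref{sec-torus} contains the long exact sequence for torus bundles and the criterion for pluriclosedness. In Section~\ref{sec-frame} we treat the exact case for frame bundles. Theorem~\ref{exact} says that if the Chern character of a holomorphic vector bundle over $Y$ is $\del\db$-exact in positive degrees, then the double complex of its bundle of special unitary frames is equivalent to the tensor product of those of $Y$ and $\SU(m)$.

In Section~\ref{sec-ext} we prove that over every rational torus bundle $Y$ with projective base there is a frame bundle $X$ of this kind which is pluriclosed (Theorem~\ref{extension}). Thus $\pi_1(X)\cong\pi_1(Y)$ and
$$
E_r(X)\cong E_r(Y)\otimes E_r(\SU(m)),\qquad r\geq 1 .
$$
The use of a characteristic class of degree four to obtain pluriclosed metrics on principal bundles is known, see \cite{GGP,PT,GRT}. The additional point here is that the bundle can always be found, and that it leaves the cohomology of $Y$ intact.

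Section~\ref{sec-nil} is devoted to nilmanifolds. In Theorem~\ref{nil} we obtain a pluriclosed $2$-step nilmanifold of complex dimension $5r-1$ with $d_r\neq0$. The idea of producing a long differential from a chain of monomials is due to Bigalke and Rollenske \cite{BR}. Theorem~\ref{flex} gives an analogue of the flexibility studied in \cite{UV}: along a continuous family of complex structures, all pluriclosed for one fixed metric, degeneration at $E_1$ can turn into $d_r\neq0$. Finally, in Section~\ref{sec-sc} we construct the simply connected examples (Theorem~\ref{main}).

\section{Torus bundles and Lefschetz maps}\label{sec-torus}

\noindent
All complex manifolds below are compact and connected. We write $A(X)$ for the double complex of complex differential forms on $X$, and $C[i]$ for a double complex $C$ shifted by the bidegree $(i,i)$.

A morphism of bounded double complexes is an \emph{$E_1$-isomorphism} if it induces isomorphisms in both $\del$- and $\db$-cohomology. We denote by $\simeq$ the equivalence relation that these morphisms generate. It is compatible with tensor products, and it preserves the pages $(E_r,d_r)$, $r\geq1$, as well as the de Rham, Bott--Chern and Aeppli cohomologies \cite{St2}.

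A \emph{zigzag} is a finite chain of one-dimensional spaces, lying in two consecutive total degrees, which are joined alternately by isomorphisms $\del$ and $\db$. Its \emph{length} is its dimension. Up to translation there is one zigzag of length $1$ and there are two of each greater length. Every bounded double complex is a direct sum of zigzags and acyclic squares, and the multiplicity of each zigzag is an invariant of $\simeq$ \cite{KQ,St2}. We say that $C$ \emph{occurs in} $X$ if $A(X)\simeq C\oplus C'$ for some $C'$.

We shall need two formulas in the form given by Stelzig.

\begin{theorem}[\cite{St1}]\label{stelzig}
Let $Y$ be a complex manifold.
\begin{enumerate}
\item[(i)] Let $W\to Y$ be a holomorphic vector bundle of rank $n$, and let $x$ be a Chern form of the tautological line bundle of $\PP(W)$. Then the map $\bigoplus_{i=0}^{n-1}A(Y)[i]\to A(\PP(W))$, $(\alpha_i)\mapsto\sum\alpha_i\wedge x^i$, is an $E_1$-isomorphism.
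\item[(ii)] If $\widetilde Y$ is the blow-up of $Y$ along a submanifold $S$ of codimension $c\geq2$, then $A(\widetilde Y)\simeq A(Y)\oplus\bigoplus_{i=1}^{c-1}A(S)[i]$.
\end{enumerate}
\end{theorem}

Here and below we omit pull-backs from the notation.

Let $L_1,\dots,L_{2k}$ be Hermitian holomorphic line bundles over a complex manifold $B$, with Chern forms $e_1,\dots,e_{2k}$. The fibre product $Y\to B$ of their unit circle bundles is a principal bundle with group $T=(S^1)^{2k}$. The Chern connections give real $T$-invariant $1$-forms $\alpha_j$ on $Y$ with $d\alpha_j=e_j$. Let $U$ be the real span of the $\alpha_j$. Choose an inner product $g$ on $U$ and an orthonormal basis $w_1,\dots,w_{2k}$, and put
$$
\theta_j=w_{2j-1}+i\,w_{2j},\qquad a_j=d\theta_j,\qquad 1\leq j\leq k .
$$
The $\theta_j$, together with the $(1,0)$-forms of $B$, are the $(1,0)$-forms of an almost complex structure on $Y$. It is integrable because each $a_j$ is a $(1,1)$-form on $B$, and we have
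\begin{equation}\label{structure}
\db\theta_j=a_j,\qquad \del\bar\theta_j=\bar a_j,\qquad \del\theta_j=\db\bar\theta_j=0 .
\end{equation}
The projection onto $B$ is a holomorphic submersion and $T$ acts by biholomorphisms.

\begin{definition}
By a \emph{torus bundle} over $B$ we mean a complex manifold $Y$ obtained in this way, together with the data above. It is \emph{rational} if all the numbers $g_{ij}=g(\alpha_i,\alpha_j)$ are rational. Its \emph{characteristic form} is the closed real $(2,2)$-form on $B$
$$
Q=\sum_{j=1}^k a_j\wedge\bar a_j=\sum_{j=1}^{2k}(dw_j)^2=\sum_{i,j}g^{ij}\,e_i\wedge e_j ,
$$
where $(g^{ij})$ is the inverse of the matrix $(g_{ij})$.
\end{definition}

The form $Q$ does not depend on the orthonormal basis. By \eqref{structure} it becomes $\del\db$-exact on $Y$:
\begin{equation}\label{Qexact}
\del\db\Big(\sum_{j=1}^k\theta_j\wedge\bar\theta_j\Big)=Q .
\end{equation}

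Let $A'\subset A(B)$ be a subalgebra which contains the $a_j$ and is stable under $\del$, $\db$ and conjugation. Put $C_j=A'\otimes\Lambda(\theta_1,\dots,\theta_j)$. With respect to $\db$, the complex $C_j$ is the mapping cone of the Lefschetz map $L_{a_j}=a_j\wedge\cdot\,$ on $C_{j-1}$. Therefore we have a long exact sequence
\begin{equation}\label{les}
\cdots\to H^{p-1,q-1}_{\db}(C_{j-1})\xrightarrow{L_{a_j}}H^{p,q}_{\db}(C_{j-1})\to H^{p,q}_{\db}(C_j)\to H^{p-1,q}_{\db}(C_{j-1})\xrightarrow{L_{a_j}}\cdots ,
\end{equation}
which is the Dolbeault counterpart of the sequences in \cite{UV}. The next result shows that these sequences compute the cohomology of $Y$. It is well known (compare \cite{Ho,CFGU}), and we include a short proof.

\begin{proposition}\label{model}
Let $Y\to B$ be a torus bundle and let $A'$ be as above. If the inclusion $A'\subset A(B)$ is an $E_1$-isomorphism, then so is the inclusion
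$$
A'\otimes\Lambda(\theta_1,\dots,\theta_k,\bar\theta_1,\dots,\bar\theta_k)\subset A(Y).
$$
\end{proposition}

\begin{proof}
By conjugation it is enough to consider $\db$-cohomology. That of the left-hand side is $H_{\db}(C_k)\otimes\Lambda(\bar\theta_1,\dots,\bar\theta_k)$. By \eqref{les} and the five lemma we may therefore assume $A'=A(B)$. In that case the left-hand side consists of all the $T$-invariant forms, and by averaging its cohomology is the $T$-invariant part of $H_{\db}(Y)$.

It remains to see that $T$ acts trivially on this finite-dimensional space. If $\xi$ is a fundamental vector field of the action, so is $J\xi$. The Lie derivatives along both fields preserve bidegrees. Hence Cartan's formula for the $(0,1)$-field $\zeta=\xi+iJ\xi$ reduces to $\mathcal L_\zeta=\db\,\iota_\zeta+\iota_\zeta\db$, and so $\mathcal L_\xi=-i\mathcal L_{J\xi}$ on $H_{\db}(Y)$. Since $T$ is compact, $\mathcal L_\xi$ and $\mathcal L_{J\xi}$ are diagonalizable with imaginary eigenvalues. It follows that both vanish.
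\end{proof}

The following criterion goes back to Grantcharov, Grantcharov and Poon \cite{GGP}.

\begin{proposition}\label{criterion}
Let $Y$ be a torus bundle over a K\"ahler manifold $(B,\omega_B)$, and put $\eta=\frac i2\sum_j\theta_j\wedge\bar\theta_j$.
\begin{enumerate}
\item[(i)] If $Q=0$, then $\omega_B+\eta$ is a pluriclosed metric on $Y$.
\item[(ii)] If $Q$ is exact on $B$, then $Y$ is pluriclosed.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{Qexact} we have $\del\db\eta=\frac i2Q$, which gives (i). In case (ii), the $\del\db$-lemma provides a real $(1,1)$-form $\nu$ on $B$ with $Q=2i\,\del\db\nu$. Then $t\omega_B+\nu+\eta$ is $\del\db$-closed, and it is positive for large $t$.
\end{proof}

\section{Frame bundles with exact Chern character}\label{sec-frame}

\noindent
In this section $Y$ is an arbitrary complex manifold. Let $V\to Y$ be a Hermitian holomorphic vector bundle of odd rank $m=2l+1\geq3$, such that $\det V$ has a holomorphic section of constant norm $1$.

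Let $Z\to Y$ be the bundle of full flags of $V$. Denote by $N_1,\dots,N_m$ the successive quotients of the tautological flag, with their induced metrics, and by $x_1,\dots,x_m$ their Chern forms. Since $N_1\otimes\cdots\otimes N_m$ is isometric to $\det V$, we have $x_1+\cdots+x_m=0$. The power sums
$$
P_n(x)=x_1^n+\cdots+x_m^n
$$
represent the classes $n!\,\ch_n(V)$ on $Z$.

Let $X\to Z$ be the torus bundle associated with $N_1,\dots,N_{m-1}$. If $\alpha'_1,\dots,\alpha'_{m-1}$ are its connection forms and $\alpha'_m=-\sum_{j<m}\alpha'_j$, we take the inner product whose orthonormal bases $(w'_j)$ satisfy
$$
\sum_{j=1}^{m-1}w'_j\otimes w'_j=\sum_{j=1}^m\alpha'_j\otimes\alpha'_j .
$$
For each $m$ we fix one such basis, and we write $\varphi_1,\dots,\varphi_l$ for the resulting $(1,0)$-forms. Each $d\varphi_j$ is a linear expression $b_j(x)$ in $x_1,\dots,x_m$, and the characteristic form of $X\to Z$ is $P_2(x)$.

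A point of $X$ is the same as a special unitary frame of $V$, so we call $X$ the \emph{frame bundle} of $V$. When $Y$ is a point we obtain the group $\SU(m)$ with one of Samelson's left-invariant complex structures \cite{Sa}. We keep the notation $\SU(m)$ for this complex manifold. In general, $X\to Y$ is a holomorphic submersion whose fibres are biholomorphic to $\SU(m)$.

\begin{theorem}\label{exact}
Suppose that the forms $P_2(x),\dots,P_m(x)$ are $\del\db$-exact on $Z$. Then
$$
A(X)\simeq A(Y)\otimes A(\SU(m)).
$$
Moreover, up to an $E_1$-isomorphism, the pull-back $A(Y)\to A(X)$ is the inclusion of a direct summand.
\end{theorem}

\begin{proof}
Let $S=\C[\xi_1,\dots,\xi_m]/(\xi_1+\cdots+\xi_m)$, where the $\xi_j$ are variables of bidegree $(1,1)$, and put $P_n=P_n(\xi)$. Consider the bigraded algebra
$$
N=S\otimes\Lambda(\varphi_1,\dots,\varphi_l,\bar\varphi_1,\dots,\bar\varphi_l),
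$$
with the $S$-linear derivations given by $\db\varphi_j=b_j(\xi)$, $\del\bar\varphi_j=\bar b_j(\xi)$ and $\del\varphi_j=\db\bar\varphi_j=0$. The monomials $\xi^I=\xi_1^{i_1}\cdots\xi_{m-1}^{i_{m-1}}$ with $0\leq i_j\leq m-j$ form a basis of $S$ over $\C[P_2,\dots,P_m]$. Hence the elements $\xi^I\varphi_J\bar\varphi_{J'}$ form a basis of $N$ over this polynomial ring. Let $D_n\colon N\to N$ be the operator which differentiates the coefficients in this basis with respect to $P_n$. It has bidegree $(-n,-n)$, and $[D_n,P_{n'}]=\delta_{nn'}$. Finally, let
$$
N_0=N/(P_2,\dots,P_m)N ,
$$
a finite-dimensional double complex which depends only on $m$. We shall construct an $E_1$-isomorphism $A(Y)\otimes N_0\to A(X)$.

Substituting $x_j$ for $\xi_j$ gives an $A(Z)$-linear morphism of double complexes
$$
\mu\colon A(Z)\otimes N\longrightarrow A(Z)\otimes\Lambda(\varphi,\bar\varphi)\subset A(X).
$$
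It does not vanish on the $P_n$, so we correct it. Choose $(n-1,n-1)$-forms $\psi_n$ on $Z$ with $\del\db\psi_n=P_n(x)$. Using graded commutators, define operators on $A(Z)\otimes N$ by
$$
h=\sum_{n=2}^m\psi_n\otimes D_n,\qquad \Theta=[\del,[\db,h]] .
$$
The operator $\Theta$ has bidegree $(0,0)$, and it commutes with $\del$ and $\db$ because these anticommute and have square zero. Explicitly,
\begin{equation}\label{theta}
\Theta=\sum_{n=2}^m\Big(P_n(x)\otimes D_n-\db\psi_n\otimes[\del,D_n]+\del\psi_n\otimes[\db,D_n]+\psi_n\otimes[\del,[\db,D_n]]\Big).
\end{equation}
Every term raises the degree in $A(Z)$, so $\Theta$ is nilpotent. Thus $e^{-\Theta}$ is an automorphism of the double complex $A(Z)\otimes N$.

Multiplication by $P_n$ commutes with $\del$ and $\db$, and $[h,P_n]=\psi_n$. Hence
$$
[\Theta,P_n]=[\del,[\db,\psi_n]]=P_n(x).
$$
By \eqref{theta}, multiplication by the form $P_n(x)$ commutes with $\Theta$. Consequently
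$$
\mu\circ e^{-\Theta}\circ P_n=\mu\circ\big(P_n-P_n(x)\big)\circ e^{-\Theta}=0 .
$$
So $\mu\circ e^{-\Theta}$ descends to $A(Z)\otimes N_0$. Restricting it to the forms pulled back from $Y$, we obtain a morphism of double complexes
$$
\Phi\colon A(Y)\otimes N_0\longrightarrow A(Z)\otimes\Lambda(\varphi,\bar\varphi).
$$

Filter all these complexes by the number of factors $\varphi_j$ and $\bar\varphi_j$. The operators $D_n$ preserve this number, while the differentials of $N$ lower it. Since $D_n$ kills the chosen basis, \eqref{theta} gives
$$
\Phi(\alpha\otimes\xi^I\varphi_J\bar\varphi_{J'})=\alpha\wedge x^I\wedge\varphi_J\wedge\bar\varphi_{J'}+\text{terms with fewer such factors}.
$$
On the associated graded complexes, $\Phi$ is therefore a direct sum of shifted copies of the map
$$
\bigoplus_I A(Y)[\,|I|\,]\longrightarrow A(Z),\qquad(\alpha_I)\longmapsto\sum_I\alpha_I\wedge x^I .
$$
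As $Z\to Y$ is a tower of projective bundles, this map is an $E_1$-isomorphism by Theorem~\ref{stelzig}~(i). The filtrations are finite, so $\Phi$ is an $E_1$-isomorphism by the five lemma. Proposition~\ref{model} now yields $A(Y)\otimes N_0\simeq A(X)$.

When $Y$ is a point the hypothesis holds by the $\del\db$-lemma on the flag manifold. Hence $N_0\simeq A(\SU(m))$, and the first assertion follows. For the second, note that $\C\cdot1$ is a direct summand of $N_0$. The operator $h$ vanishes on the subcomplex $A(Z)\otimes1$, and so does $\Theta$. Therefore $\Phi$ restricts to the pull-back on $A(Y)\otimes1$.
\end{proof}

\section{Pluriclosed extensions of torus bundles}\label{sec-ext}

\noindent
Our aim now is to cancel the characteristic form of a torus bundle against the form $P_2(x)$ of a frame bundle. For this we need vector bundles whose Chern character is prescribed in every positive degree.

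\begin{lemma}\label{bundle}
Let $B$ be a projective manifold, and let $c\in H^4(B,\Q)$ be a rational linear combination of products of first Chern classes of holomorphic line bundles. Then there are an integer $\lambda>0$ and a holomorphic vector bundle $V\to B$, of odd rank $m\geq3$ and with trivial determinant, such that
$$
\ch(V)=m+\lambda c\quad\text{in } H^*(B,\Q).
$$
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the set of classes $\ch(E)-n$, where $E$ is a holomorphic vector bundle and $n\in\Z$. This set is closed under addition. Any line bundle can be written as $L=M_1\otimes M_2^*$ with $M_1$ and $M_2$ globally generated. From exact sequences of vector bundles $0\to E_i\to\OO^{n_i}\to M_i\to0$ we get
$$
-\ch(L)=\ch(E_1\otimes M_2^*)+n_1\ch(E_2^*)-n_1n_2\in\mathcal R .
$$
Hence $\mathcal R$ contains all the integral linear combinations of Chern characters of line bundles.

The rational linear combinations of these characters form a subalgebra of $H^*(B,\Q)$. It contains every class $c_1(L)=\log\ch(L)$, the series being finite, and so it contains $c$. Thus $\lambda_0c=\ch(E)-n$ for some integer $\lambda_0>0$, some $E$ and some $n$. Comparing degrees, $n$ is the rank of $E$ and $\ch(E^*)=\ch(E)$. The bundle $V=E\oplus E^*\oplus\OO^{3}$ has the required properties, with $\lambda=2\lambda_0$.
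\end{proof}

\begin{theorem}\label{extension}
Let $Y$ be a rational torus bundle over a projective manifold. Then there are an odd integer $m\geq3$, a complex manifold $X$ and a holomorphic submersion $X\to Y$ with fibres $\SU(m)$, such that:
\begin{enumerate}
\item[(i)] $X$ is pluriclosed;
\item[(ii)] $A(X)\simeq A(Y)\otimes A(\SU(m))$, and $A(Y)$ occurs in $X$;
\item[(iii)] $\pi_1(X)\cong\pi_1(Y)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $B$ be the base of $Y$ and $Q$ its characteristic form. Since $Y$ is rational, Lemma~\ref{bundle} applies to $c=-[Q]$. It gives a bundle $V\to B$ with $\ch(V)=m-\lambda[Q]$. Choose a Hermitian metric on $V$ for which a holomorphic trivialization of $\det V$ has norm $1$, and let $X$ be the frame bundle of the pull-back of $V$ to $Y$.

The flag bundle $F\to B$ of $V$ is a projective manifold. The Chern forms $x_j$ are defined on $F$, where we have
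\begin{equation}\label{relations}
[P_2(x)+2\lambda Q]=0,\qquad [P_n(x)]=0\quad(n\geq3)
\end{equation}
in de Rham cohomology.

The manifold $X$ is also a torus bundle over $F$, associated with the line bundles $L_1,\dots,L_{2k},N_1,\dots,N_{m-1}$ and the orthogonal sum of the two inner products. Replace $g$ by $g/2\lambda$ and each $w_j$ by $\sqrt{2\lambda}\,w_j$. This does not change the complex structure, and the characteristic form of $X\to F$ becomes $2\lambda Q+P_2(x)$. So (i) follows from \eqref{relations} and Proposition~\ref{criterion}~(ii).

By the $\del\db$-lemma, the forms in \eqref{relations} are $\del\db$-exact on $F$. They remain so on $Z=Y\times_BF$, which is the flag bundle of the pull-back of $V$ to $Y$. On $Z$ the form $Q$ is itself $\del\db$-exact, by \eqref{Qexact}. Hence all the $P_n(x)$ are $\del\db$-exact on $Z$, and Theorem~\ref{exact} gives (ii).

Finally, (iii) holds because $\SU(m)$ is connected and simply connected.
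\end{proof}

\begin{corollary}
In the situation of Theorem~\ref{extension} we have $E_r(X)\cong E_r(Y)\otimes E_r(\SU(m))$ for every $r\geq1$, compatibly with the differentials. The pull-back from $Y$ to $X$ is injective on each of these pages, and also in de Rham, Bott--Chern and Aeppli cohomology.
\end{corollary}

\begin{proof}
The first assertion is the K\"unneth formula for spectral sequences over a field. The second follows from the last statement of Theorem~\ref{exact}.
\end{proof}

\section{Pluriclosed nilmanifolds with long differentials}\label{sec-nil}

\noindent
We now construct torus bundles with long zigzags. Their base is an abelian variety, and in this case the characteristic form can be cancelled by adding circles only.

Fix $r\geq1$. Let $B_r=\C^{2r}/\Z[i]^{2r}$, with coordinates $z_1,\dots,z_r,z'_1,\dots,z'_r$, and put
$$
u_j=dz_j,\qquad v_j=dz'_j,\qquad \kappa_j=\tfrac i2\,u_j\wedge\bar u_j,\qquad \lambda_j=\tfrac i2\,v_j\wedge\bar v_j,\qquad\kappa_{r+1}=0 .
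$$
The forms $\kappa_j$, $\lambda_j$ and the real and imaginary parts of $u_i\wedge\bar v_j$ are constant real $(1,1)$-forms with integral periods. By the Appell--Humbert theorem, each integral combination of them is the Chern form of a Hermitian holomorphic line bundle. Hence there is a torus bundle $M_r\to B_r$ whose connection forms are the real and imaginary parts of $(1,0)$-forms $\sigma_j,\tau_j,\rho_j$ satisfying
\begin{equation}\label{equations}
\left\{\begin{array}{ll}
d\sigma_j=u_{j+1}\wedge\bar v_j, & 1\leq j\leq r-1,\\[3pt]
d\tau_j=\bar u_j\wedge v_j, & 1\leq j\leq r,\\[3pt]
d\rho_j=(\kappa_j+\lambda_j)+i(\kappa_{j+1}+\lambda_j), & 1\leq j\leq r .
\end{array}\right.
\end{equation}
As orthonormal basis we take the real and imaginary parts of $\sigma_j$, $\tau_j$ and $\sqrt2\,\rho_j$. Then $M_r$ is a rational torus bundle of complex dimension $5r-1$. Since its curvature forms are constant, it is a $2$-step nilmanifold with an invariant complex structure.

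\begin{theorem}\label{nil}
For every $r\geq1$, the nilmanifold $M_r$ has the following properties:
\begin{enumerate}
\item[(i)] it has an invariant pluriclosed metric;
\item[(ii)] the differential $d_r\colon E_r^{r-1,r}(M_r)\to E_r^{2r-1,1}(M_r)$ is non-zero;
\item[(iii)] every zigzag of length $2r-1$ or $2r$ has a translate which occurs in $M_r$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $a=u_i\wedge\bar v_j$ we have $a\wedge\bar a=-4\,\kappa_i\wedge\lambda_j$. On the other hand, $\kappa_j^2=\lambda_j^2=0$ implies
$$
d\rho_j\wedge d\bar\rho_j=2(\kappa_j+\kappa_{j+1})\wedge\lambda_j .
$$
The characteristic form is therefore
$$
Q=-4\sum_{j=1}^r(\kappa_{j+1}+\kappa_j)\wedge\lambda_j+2\sum_{j=1}^r d\rho_j\wedge d\bar\rho_j=0 ,
$$
and (i) follows from Proposition~\ref{criterion}~(i).

Let $\Lambda$ be the exterior algebra generated by $u_j,v_j,\sigma_j,\tau_j,\rho_j$ and their conjugates. The inclusion of the constant forms in $A(B_r)$ is an $E_1$-isomorphism, so Proposition~\ref{model} gives $\Lambda\simeq A(M_r)$. Let $\Lambda'$ be the subalgebra generated by $u_j,\bar v_j,\sigma_j,\bar\tau_j$, and let $\mathcal I$ be the ideal generated by the remaining generators $\bar u_j,v_j,\bar\sigma_j,\tau_j,\rho_j,\bar\rho_j$. By \eqref{equations}, both are stable under $\del$ and $\db$. Thus $\Lambda=\Lambda'\oplus\mathcal I$ as double complexes. The only non-zero differentials of generators of $\Lambda'$ are
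$$
\db\sigma_j=u_{j+1}\wedge\bar v_j,\qquad \del\bar\tau_j=u_j\wedge\bar v_j .
$$

We grade $\Lambda'$ by the free abelian group with basis $\varepsilon_1,\dots,\varepsilon_r,\delta_1,\dots,\delta_r$, giving $u_j$, $\bar v_j$, $\sigma_j$, $\bar\tau_j$ the respective weights
$$
\varepsilon_j,\qquad\delta_j,\qquad\varepsilon_{j+1}+\delta_j,\qquad\varepsilon_j+\delta_j .
$$
The differentials preserve weights, so every weight space $\Lambda'_\chi$ occurs in $M_r$. Consider
$$
\chi=\varepsilon_1+2(\varepsilon_2+\cdots+\varepsilon_r)+\delta_1+\cdots+\delta_r .
$$
A monomial of weight $\chi$ contains exactly one of $\sigma_j,\bar v_j,\bar\tau_j$ for each $j<r$, and exactly one of $\bar v_r,\bar\tau_r$. These choices determine which of the $u_j$ it contains. For $j\geq2$, the coefficient of $\varepsilon_j$ forces it to contain $\sigma_{j-1}$ or $\bar\tau_j$. So after the first index at which $\sigma_j$ is not chosen, all the choices are $\bar\tau_j$. It follows that $\Lambda'_\chi$ has the basis
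\begin{align*}
\beta_s&=u_1\cdots\widehat{u_{s+1}}\cdots u_r\ \sigma_1\cdots\sigma_s\ \bar\tau_{s+1}\bar\tau_{s+2}\cdots\bar\tau_r ,\\
\gamma_s&=u_1\cdots u_r\ \sigma_1\cdots\sigma_s\ \bar v_{s+1}\bar\tau_{s+2}\cdots\bar\tau_r ,
\end{align*}
where $0\leq s\leq r-1$, the hat denotes omission, and wedges are suppressed. The bidegree of $\beta_s$ is $(r-1+s,r-s)$ and that of $\gamma_s$ is $(r+s,r-s)$.

Each $\gamma_s$ is closed, since it contains all the $u_j$. In $\beta_s$ only $u_{s+1}$ is missing, and hence
$$
\del\beta_s=\pm\gamma_s,\qquad\db\beta_0=0,\qquad\db\beta_s=\pm\gamma_{s-1}\quad(s\geq1).
$$
Therefore $\Lambda'_\chi$ is the zigzag of length $2r$
\begin{equation}\label{zigzag}
\beta_0\xrightarrow{\ \del\ }\gamma_0\xleftarrow{\ \db\ }\beta_1\xrightarrow{\ \del\ }\gamma_1\xleftarrow{\ \db\ }\cdots\xleftarrow{\ \db\ }\beta_{r-1}\xrightarrow{\ \del\ }\gamma_{r-1}.
\end{equation}
Its $\db$-cohomology is spanned by $\beta_0$ and $\gamma_{r-1}$, of bidegrees $(r-1,r)$ and $(2r-1,1)$, and its total cohomology is zero. So these two classes survive to $E_r$, and $d_r[\beta_0]=\pm[\gamma_{r-1}]\neq0$. This proves (ii).

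The conjugate of \eqref{zigzag} is the other zigzag of length $2r$, and it occurs in $M_r$ as well. Next, the monomials of weight $\chi-\varepsilon_1$ are obtained by deleting $u_1$ from those monomials of weight $\chi$ which contain it. Thus $\Lambda'_{\chi-\varepsilon_1}$ is a translate of \eqref{zigzag} with $\beta_0$ removed. Similarly, the monomials of weight $\chi+\delta_r$ are the non-zero products of $\bar v_r$ with monomials of weight $\chi$. Thus $\Lambda'_{\chi+\delta_r}$ is a translate of \eqref{zigzag} with $\gamma_{r-1}$ removed. These are the zigzags of length $2r-1$, and (iii) follows.
\end{proof}

\begin{remark}
In complex dimension $n$ one has $d_r=0$ for $r>n$, for reasons of degree. By Theorem~\ref{nil}, the last page on which a pluriclosed $n$-fold can have a non-zero differential therefore grows linearly with $n$, just as for arbitrary complex manifolds.
\end{remark}

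The characteristic form does not depend on the orthonormal basis $(w_j)$, whereas the Lefschetz maps in \eqref{les} do. This leads to the following flexibility result.

\begin{theorem}\label{flex}
For every $r\geq1$ there are a compact nilmanifold, a Riemannian metric on it, and a continuous family of complex structures $J_t$, $t\in[0,1]$, such that:
\begin{enumerate}
\item[(i)] the metric is Hermitian and pluriclosed for every $J_t$;
\item[(ii)] $d_r\neq0$ for $J_0$;
\item[(iii)] the Fr\"olicher spectral sequence of $J_1$ degenerates at $E_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $w_1,\dots,w_{2k}$, with $k=3r-1$, be the orthonormal basis used for $M_r$. We add $2k$ trivial line bundles with constant metrics, and extend the inner product so that their closed connection forms $f_1,\dots,f_{2k}$ complete the $w_j$ to an orthonormal basis. The total space is $M_r\times(S^1)^{2k}$, and the characteristic form is still zero. After changing the sign of $f_1$ if necessary, the two orthonormal bases
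$$
(w_1,\dots,w_{2k},f_1,\dots,f_{2k}),\qquad(w_1,f_1,\dots,w_{2k},f_{2k})
$$
have the same orientation. (For $k$ fixed, the sign is changed in the second basis only.) Join them by a path of orthonormal bases, and let $J_t$ be the corresponding complex structures. The Riemannian metric given by Proposition~\ref{criterion}~(i) does not depend on $t$, which proves (i).

For $t=0$ we have the product of $M_r$ and a complex torus. Pull-back from $M_r$ is split by restriction to a slice, so (ii) follows from Theorem~\ref{nil}.

For $t=1$ we have $\theta_j=w_j\pm if_j$, and hence $\db\theta_j=dw_j$ for $1\leq j\leq2k$. Let $A'$ be the algebra of constant forms on $B_r$, and let $H$ be the cohomology of $\big(A'\otimes\Lambda(w_1,\dots,w_{2k}),d\big)$. By Proposition~\ref{model}, the Dolbeault cohomology is isomorphic to $H\otimes\Lambda(\bar\theta_1,\dots,\bar\theta_{2k})$, and the de Rham cohomology to $H\otimes\Lambda(f_1,\dots,f_{2k})$. They have the same total dimension, which gives (iii).
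\end{proof}

\section{Simply connected pluriclosed manifolds}\label{sec-sc}

\noindent
To remove the fundamental group, we embed a torus bundle in a simply connected one and blow it up. The result need not be pluriclosed, and this is repaired by Theorem~\ref{extension}.

\begin{proposition}\label{simply}
Let $Y$ be a rational torus bundle over a projective manifold $B$. Then $A(Y)[1]$ occurs in a simply connected pluriclosed manifold.
\end{proposition}

\begin{proof}
Let $L_1,\dots,L_{2k}$ be the line bundles defining $Y$. Choose a very ample line bundle $H_0$ such that all the $H_j=H_0\otimes L_j$ are very ample. Their sections give an embedding
$$
B\subset P=\PP^{n_0}\times\cdots\times\PP^{n_{2k}} .
$$
Enlarging the projective spaces if necessary, we may assume that all $n_j\geq1$ and that $B$ has codimension at least $2$. Let $h_j$ be the hyperplane class of the factor $\PP^{n_j}$. The line bundle with class $h_j-h_0$ restricts to $L_j$ on $B$, and the metric of $L_j$ extends to it. Using the same matrix $(g_{ij})$ and the corresponding orthonormal basis, we obtain a rational torus bundle $Y'\to P$ whose restriction to $B$ is $Y$.

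In the homotopy sequence
$$
\pi_2(P)\to\pi_1(T)=\Z^{2k}\to\pi_1(Y')\to\pi_1(P)=1,
$$
the first map is, up to sign, evaluation of the classes $h_j-h_0$. It is surjective, so $Y'$ is simply connected.

Let $\widetilde P$ be the blow-up of $P$ along $B$, which is projective. The pull-back $\widetilde Y$ of $Y'$ to $\widetilde P$ is a rational torus bundle. Since $Y'\to P$ is a holomorphic submersion, $\widetilde Y$ is the blow-up of $Y'$ along $Y$. In particular it is simply connected, and $A(Y)[1]$ occurs in it by Theorem~\ref{stelzig}~(ii). It remains to apply Theorem~\ref{extension} to $\widetilde Y$.
\end{proof}

\begin{theorem}\label{main}
The following statements hold.
\begin{enumerate}
\item[(i)] For every $r\geq1$ there is a simply connected compact pluriclosed manifold $X$ on which the differential $d_r\colon E_r^{r,r+1}(X)\to E_r^{2r,2}(X)$ is non-zero.
\item[(ii)] Given finitely many zigzags, there is a simply connected compact pluriclosed manifold in which a translate of each of them occurs.
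\end{enumerate}
\end{theorem}

\begin{proof}
For (i), apply Proposition~\ref{simply} to $Y=M_r$ and use Theorem~\ref{nil}~(ii).

For (ii), choose $r$ such that the given zigzags have length at most $2r$, and let $Y=M_1\times\cdots\times M_r$. This is a rational torus bundle over an abelian variety. Each $A(M_j)$ is a direct summand of $A(Y)$, by pull-back and restriction to a slice. The result follows from Theorem~\ref{nil}~(iii) and Proposition~\ref{simply}.
\end{proof}

\begin{remark}
The example of \cite{Pi,LUV} is a compact Lie group with a bi-invariant metric, so it is Bismut flat and generalized K\"ahler. Our constructions are not designed to have these stronger properties. We do not know whether either of them bounds the page of degeneration.
\end{remark}

\end{document}
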